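\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\A}{\mathbf A}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}

\title[Nash components of $F$-pure complete intersections]
{Finiteness of Nash components of $F$-pure complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

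\begin{document}

\begin{abstract}
The \emph{Nash components} of an algebraic variety are the maximal
irreducible families of arcs which meet the singular locus without
being contained in it. Nash deduced from resolution of singularities
that they are finite in number in characteristic zero. We prove this
finiteness for \emph{$F$-pure local complete intersections} of any
dimension, in any positive characteristic. For an arbitrary local
complete intersection we prove it for the components having bounded
contact with the non-$F$-pure locus. Both results hold for every
cylinder of the arc space.
\end{abstract}

\maketitle

\section*{Introduction}

An \emph{arc} on an algebraic variety $X$ over an algebraically closed
field $k$ is a morphism $\Spec\kappa[[t]]\to X$, where $\kappa$ is an
extension of $k$. Arcs are parametrized by a scheme $X_\infty$, which is
not Noetherian if $\dim X>0$. Consider the closed subset formed by the
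arcs whose origin is a singular point of $X$. One of its irreducible
components is called a \emph{Nash component} if its generic arc is not
contained in $\Sing X$. The Nash problem, which compares these
components with the divisors on resolutions of $X$, rests on the
following result.

\begin{theorem*}[see \cite{Nash,IK}]
If $X$ admits a resolution of singularities then it has finitely many
Nash components.
\end{theorem*}

It is natural to ask whether this finiteness holds in characteristic
$p>0$. It does if $\dim X\leqslant 3$, by the resolution theorem of
Cossart and Piltant \cite{CP}. Resolution in large characteristic is the
subject of a recent report by Perry and Schreieder \cite{PS}. To our
knowledge the question is open in dimension at least four when $p$ is
small.

Several finiteness properties of arc spaces have been obtained without
resolution. Reguera proved that the completed local rings of $X_\infty$
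at \emph{stable points} are Noetherian \cite{Reguera}, and Chiu, de
Fernex and Docampo proved that the local rings themselves have
Noetherian spectrum \cite{CdFD}. It follows from Hensel's lemma that
only finitely many Nash components have a given order of contact with the
jacobian ideal. These results do not exclude an infinite sequence of
components whose contact with $\Sing X$ tends to infinity.

In this paper we exclude such sequences when $X$ is an $F$-pure local
complete intersection (Corollary \ref{cor-pure}). No condition is imposed
on $p$ or on the dimension, and the singularities need not be isolated,
normal or $F$-rational. For instance, the result applies to the
hypersurface $xy=g(z_1,\dots,z_{d-1})$ for every polynomial $g$. It is a
consequence of a statement about all reduced local complete
intersections, in which the jacobian ideal is replaced by the ideal
$\fa_X$ of the non-$F$-pure locus: only finitely many components have a
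given order of contact with $\fa_X$ (Theorem \ref{main}). We do not
settle the question for arbitrary varieties.

The generic point of a Nash component defines a divisorial valuation. We
first bound the log discrepancies of these valuations from above, by
counting the equations of the jet schemes. This count goes back to
Musta\c{t}\u{a} \cite{Mustata}. The corresponding inequality at stable
points is due to Mourtada and Reguera \cite{MR} in characteristic zero
and to Chiu, de Fernex and Docampo \cite{CdFD} over perfect fields. Such
a bound leaves room for infinitely many valuations (see Example
\ref{ex-cone}).

We then study a limit of an infinite sequence of these valuations. The
log discrepancy controls the effect of the Cartier operator on values,
as in the work of Hara and Watanabe \cite{HW} and of Canton
\cite{Canton}. We deduce that the Cartier operator attains its norm at
the limit valuation, and we show that this forces the limit to be an
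\emph{Abhyankar valuation}. Relations of this kind between Frobenius and
the Abhyankar property were studied by Datta and Smith \cite{DS}.
Abhyankar valuations can be uniformized in every characteristic, by a
theorem of Knaf and Kuhlmann \cite{KK}. Thus infinitely many of the
components lift to a single smooth variety, where Nash's argument gives a
contradiction.

Sections \ref{s-arcs} to \ref{s-pure} collect what we need on arcs,
valuations and the Cartier operator. The results are stated in Section
\ref{s-main}. Section \ref{s-disc} contains the bound on log
discrepancies and Section \ref{s-limit} the study of limit valuations.
The proofs are completed in Section \ref{s-proof}, and Section
\ref{s-ex} gives examples.

Throughout, $k$ is algebraically closed of characteristic $p>0$.

\section{Preliminaries on arcs and cylinders}\label{s-arcs}

Let $X$ be a reduced separated $k$-scheme of finite type and pure
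dimension $d$. We call it a \emph{variety} if it is irreducible. We write
$X_n$ for its scheme of $n$-jets and $j_n\colon X_\infty\to X_n$ for the
truncation map. The space $X_\infty$ carries the limit topology.

A point $\gamma\in X_\infty$ is an arc with coefficients in its residue
field, and we write $\ord_\gamma$ for the order in $t$ along it. The arc
is \emph{non-degenerate} if it does not factor through $\Sing X$. It is
\emph{fat} if it dominates an irreducible component $X'$ of $X$. In that
case $\ord_\gamma$ extends to a valuation of $k(X')$.

\begin{definition}
A \emph{cylinder} is a set $C=j_m^{-1}(S)$, with $S\subset X_m$
constructible. An irreducible component of $C$ is \emph{good} if its
generic point is non-degenerate. The \emph{Nash components} of $X$ are
the good components of $j_0^{-1}(\Sing X)$.
\end{definition}

The generic points of the components of $C$ are the points of $C$ which
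are not specializations of other points of $C$.

\begin{remark}\label{smooth}
If $X$ is smooth then $j_m$ is a locally trivial fibration whose fiber is
an infinite-dimensional affine space. Hence every cylinder has finitely
many irreducible components.
\end{remark}

A \emph{divisorial valuation} on a variety $X$ is a valuation
$v=q\ord_E$, where $q\geqslant1$ is an integer and $E$ is a prime divisor
on a normal variety $Y$ with a birational morphism $Y\to X$. Let
$\widehat k_E$ be the length of the cokernel of
$\Omega^d_X\otimes\mathcal O_Y\to\Omega^d_Y$ at the generic point of $E$.
The \emph{Mather log discrepancy} of $v$ is
$\widehat a(v):=q(\widehat k_E+1)$.

A point of $X_\infty$ is \emph{stable} if it is non-degenerate and it is
the generic point of an irreducible cylinder.

\begin{theorem}[see \cite{dFD} and \cite{CdFD}, Theorem E]\label{stable}
Let $X$ be a variety and let $\eta\in X_\infty$ be a stable point such
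that $j_0(\eta)$ is not the generic point of $X$. Then $\eta$ is fat, the
valuation $\ord_\eta$ is divisorial and
\[
(l+1)d-\dim\overline{\{j_l(\eta)\}}\ \geqslant\ \widehat a(\ord_\eta)
\qquad\text{for } l\gg0 .
\]
\end{theorem}

Indeed, for $l\gg0$ the left hand side is the embedding dimension of
$\mathcal O_{X_\infty,\eta}$ by \cite{dFD}, and this embedding dimension
is compared with $\widehat a$ in \cite{CdFD}. Both results hold over any
perfect field.

\section{Preliminaries on valuations}\label{s-val}

Let $F$ be a finitely generated extension of $k$ of transcendence degree
$d$, so that $[F:F^p]=p^d$. Let $v$ be a valuation of $F$, of any rank,
which is trivial on $k$. We denote by $\mathcal O_v$, $\Gamma_v$ and
$\kappa_v$ its ring, value group and residue field. We have
\[
\dim_\Q(\Gamma_v\otimes\Q)+\operatorname{trdeg}_k\kappa_v\leqslant d,
\]
and $v$ is an \emph{Abhyankar valuation} if equality holds. Since $k$ is
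perfect, Theorem 1.1 of \cite{KK} gives the following.

\begin{theorem}[Knaf--Kuhlmann]\label{KK}
Let $v$ be an Abhyankar valuation and let $R\subset\mathcal O_v$ be a
finitely generated $k$-algebra. There is a smooth finitely generated
$k$-algebra $B$ with field of fractions $F$ such that
$R\subset B\subset\mathcal O_v$.
\end{theorem}

Nonzero elements $y_1,\dots,y_s$ of $F$ are \emph{orthogonal over} $F^p$
if
\[
v\Big(\sum_i c_iy_i\Big)=\min_i v(c_iy_i)
\qquad\text{for all } c_1,\dots,c_s\in F^p.
\]

\begin{lemma}\label{orth}
If $F$ has a basis which is orthogonal over $F^p$ then $v$ is an
Abhyankar valuation.
\end{lemma}

\begin{proof}
Consider the elements of the basis whose values lie in a given class
modulo $p\Gamma_v$. After multiplication by $p$-th powers they have the
same value. Their quotients by one of them then have residues which are
linearly independent over $\kappa_v^p$. Hence
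$p^d\leqslant[\Gamma_v:p\Gamma_v]\,[\kappa_v:\kappa_v^p]$. The first
factor is at most $p^\rho$, where $\rho$ is the rank of the torsion-free
group $\Gamma_v$. The second is at most $p^\tau$, where $\tau$ is the
transcendence degree of $\kappa_v$ over the perfect field $k$. Thus
$\rho+\tau\geqslant d$.
\end{proof}

\section{Complete intersections and the Cartier operator}\label{s-pure}

A reduced local complete intersection is covered by finitely many open
sets of the following form.

\begin{notation}\label{local}
We let $X=\Spec R$ be a reduced scheme of pure dimension $d$, defined by
$c$ equations $f_1,\dots,f_c$ in an affine open subset of $\A^{d+c}$. The
\emph{jacobian ideal} $\Jac_X\subset R$ is generated by the $c\times c$
minors of the jacobian matrix $J$ of $f=(f_1,\dots,f_c)$. The dualizing
module of $X$ is generated by the residue form
\[
\omega=\frac{dx_1\wedge\dots\wedge dx_{d+c}}{df_1\wedge\dots\wedge df_c}.
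\]
\end{notation}

By a divisorial valuation on $X$ we mean one on an irreducible component
of $X$. The \emph{log discrepancy} of $v=q\ord_E$ is
$a(v):=q(\ord_E\omega+1)$. The image of $\Omega^d_R$ in $R\omega$ is
$\Jac_X\cdot\,\omega$, and therefore
\begin{equation}\label{mather}
\widehat a(v)=a(v)+v(\Jac_X).
\end{equation}

Let $F$ be the function field of a component of $X$ and let
$z_1,\dots,z_d$ be a $p$-basis of $F$. Put
$d\log z:=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}$. The
\emph{Cartier operator} on $\Omega^d_F$ is given by
\[
\mathcal C\Big(\sum_{I\in\{0,\dots,p-1\}^d} g_I^p\,z^I\,d\log z\Big)
=g_0\,d\log z ,
\]
and it does not depend on the $p$-basis. We set
\[
\phi(g):=\mathcal C(g\omega)/\omega .
\]
The map $\phi$ is additive and satisfies $\phi(h^pg)=h\phi(g)$. Working
on each component, we obtain a map $\phi$ on the total ring of fractions
of $R$.

The Cartier operator is the trace map in Grothendieck duality for
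Frobenius. Hence $\phi(R)\subset R$, and every $p^{-1}$-linear map
$R\to R$ has the form $g\mapsto\phi(ug)$ with $u\in R$ (see \cite{BK},
\S1.3, and \cite{Fedder}).

\begin{definition}
We put $\fa_X:=\phi(R)$. This ideal does not depend on the generator
$\omega$, so it defines an ideal sheaf on any reduced local complete
intersection. The scheme $X$ is \emph{$F$-pure} if Frobenius splits
locally on $X$, that is, if $\fa_X=\mathcal O_X$.
\end{definition}

By Fedder's criterion \cite{Fedder}, a closed point of $X$ with maximal
ideal $\fm$ in the ambient space lies outside the zero set of $\fa_X$ if
and only if $(f_1\cdots f_c)^{p-1}\notin\fm^{[p]}$.

\begin{lemma}[cf.\ \cite{HW,Canton}]\label{cartier}
Let $v$ be a divisorial valuation on $X$, defined on the field $F$. For
every $g\in F$ we have
\[
p\,v(\phi(g))\ \geqslant\ v(g)-(p-1)\,a(v).
\]
\end{lemma}

\begin{proof}
We may assume that $v=\ord_E$. Let $z_1$ be a uniformizer and let
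$z_2,\dots,z_d$ be units whose residues form a $p$-basis of $\kappa_v$.
The $p^d$ monomials $z^I$ are orthogonal over $F^p$, so $z$ is a
$p$-basis of $F$. Write $\omega=w\,d\log z$, so that $v(w)=a(v)$. If
$gw=\sum g_I^pz^I$ then $\phi(g)=g_0/w$, and orthogonality gives
$p\,v(g_0)\geqslant v(g)+v(w)$.
\end{proof}

\section{The main results}\label{s-main}

In this section $X$ is a reduced local complete intersection of pure
dimension over $k$, and $C\subset X_\infty$ is a cylinder.

\begin{theorem}\label{main}
For every integer $b$, only finitely many good components of $C$ have a
generic point $\eta$ such that $\ord_\eta(\fa_X)\leqslant b$.
\end{theorem}

\begin{corollary}\label{cor-pure}
If $X$ is $F$-pure then $C$ has finitely many good components. In
particular, $X$ has finitely many Nash components.
\end{corollary}

A non-$F$-pure locus is allowed if the pair $(X,\fa_X^{\,\epsilon})$ is
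log canonical for some $\epsilon>0$.

\begin{corollary}\label{cor-lc}
Suppose that there is $\epsilon>0$ such that
$a(v)\geqslant\epsilon\,v(\fa_X)$ for all divisorial valuations $v$ on
$X$. Then $C$ has finitely many good components.
\end{corollary}

In the proofs, resolution of singularities is replaced by the following
statement.

\begin{theorem}\label{charts}
Let $X=\Spec R$ be as in Notation \ref{local}, let $X'=\Spec R'$ be an
irreducible component of $X$, and let $r,b\geqslant0$ be integers. There
are finitely many smooth finitely generated $k$-algebras $B_1,\dots,B_s$,
with $R'\subset B_j\subset k(X')$, such that every divisorial valuation
$v$ on $X'$ satisfying
\begin{equation}\label{bounds}
a(v)\leqslant r\qquad\text{and}\qquad v(\fa_X)\leqslant b
\end{equation}
is non-negative on one of the $B_j$.
\end{theorem}

\section{Log discrepancies of the components of a cylinder}
\label{s-disc}

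We use Notation \ref{local}. The \emph{jacobian order} of an arc or a jet
is the order of $\Jac_X$ along it. An arc is non-degenerate exactly when
its jacobian order is finite. The first lemma is a form of Hensel's lemma
with parameters.

\begin{lemma}[cf.\ \cite{DL}, Lemma 4.1]\label{hensel}
Let $l\geqslant e\geqslant0$ be integers.
\begin{enumerate}
\item[(i)] If a point of $X_{l+e}$ has jacobian order $e$ then its image
in $X_l$ is the $l$-jet of an arc of jacobian order $e$.
\item[(ii)] The arcs of jacobian order $e$ in a cylinder form a finite
union of irreducible cylinders.
\item[(iii)] The fiber of $X_{l+e}\to X_l$ over a point of jacobian order
$e$ has dimension at most $de+e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\subset X_{l+e}$ be an integral affine locally closed subscheme on
which the jacobian order is $e$ and a fixed maximal minor $\delta$ of $J$
has order exactly $e$. We may assume that $\delta$ corresponds to the
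first $c$ columns. Represent the universal jet over $T$ by a vector $\xi$
of polynomials in $\mathcal O(T)[t]$. In $\mathcal O(T)[[t]]$ we have
$f(\xi)\equiv0\bmod t^{l+e+1}$, all maximal minors of $J(\xi)$ are
divisible by $t^e$, and $\delta(\xi)$ is $t^e$ times a unit. Let $M$ be
the adjugate of the first $c\times c$ block of $J(\xi)$. By Cramer's rule
$MJ(\xi)=\delta(\xi)\,(\mathrm{Id}\mid P)$, where $P$ has entries in
$\mathcal O(T)[[t]]$.

Consider the equations $f(\xi+t^{l+1}z)=0$, where $z=(z',z'')$ has blocks
of sizes $c$ and $d$. Multiplying by $M$ and dividing by
$t^{l+1}\delta(\xi)$, we obtain
\[
z'+Pz''+h+t^{\,l+1-e}\,Q(z)=0,
\]
where $h$ and $Q$ have coefficients in $\mathcal O(T)[[t]]$. Over any
field-valued point of $T$ the two systems are equivalent. Since
$l+1-e\geqslant1$, the second one determines the coefficients of $z'$
recursively, as polynomials over $\mathcal O(T)$ in the coefficients of
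$z''$, which are arbitrary. We get a morphism
$T\times(\A^d)_\infty\to X_\infty$. It shows that every point of the
image $T_l\subset X_l$ of $T$ lifts to an arc, and that the cylinder
$j_l^{-1}(T_l)$, which is the image of this morphism, is irreducible. The
arcs in this cylinder have jacobian order $e$, because $l\geqslant e$.
This proves (i).

Let $C=j_m^{-1}(S)$ and take $l\geqslant\max(m,e)$. The points of
$X_{l+e}$ lying over $S$ and having jacobian order $e$ form a finite
union of subschemes $T$ as above. The corresponding cylinders
$j_l^{-1}(T_l)$ give (ii).

For (iii), extend the residue field and choose a rational point $\xi$ of
the fiber, if it is not empty. Since $2(l+1)\geqslant l+e+1$, the fiber
consists of the jets $\xi+t^{l+1}z$, with $z$ taken modulo $t^e$, such
that $J(\xi)z\equiv0\bmod t^e$. The elementary divisors of $J(\xi)$ are
$t^{e_1},\dots,t^{e_c}$ with $\sum e_i=e$. So the space of solutions has
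dimension $de+e$.
\end{proof}

\begin{corollary}\label{bounded}
The generic points of the good components of a cylinder are stable, and
only finitely many of them have a given jacobian order.
\end{corollary}

\begin{proof}
Such a point lies in one of the irreducible cylinders of Lemma
\ref{hensel}(ii). By maximality it is the generic point of that cylinder.
\end{proof}

An irreducible cylinder of non-degenerate arcs lies in $X'_\infty$ for a
unique component $X'$ of $X$. Thus Theorem \ref{stable} applies on $X'$
to the points of Corollary \ref{bounded}.

\begin{proposition}[cf.\ \cite{MR} and \cite{CdFD}, Theorem E]
\label{discrepancy}
Let $S$ be the zero set of $r$ regular functions on an open subset of
$X_m$. Let $\eta$ be the generic point of a good component of
$C=j_m^{-1}(S)$, with positive jacobian order. Then $\eta$ is fat, the
valuation $\ord_\eta$ is divisorial and $a(\ord_\eta)\leqslant r$.
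\end{proposition}

\begin{proof}
Let $e>0$ be the jacobian order of $\eta$. The point $j_0(\eta)$ is
singular, so the first two assertions follow from Theorem \ref{stable}.

By Lemma \ref{hensel}(ii), the arcs in $C$ of jacobian order at most $e$
form a finite union of irreducible cylinders. Let
$\eta=\eta_1,\eta_2,\dots,\eta_s$ be their distinct generic points. For
$i>1$ the point $\eta$ is not a specialization of $\eta_i$. Hence, for
all large $l\geqslant\max(m,e)$,
\begin{equation}\label{separate}
j_l(\eta)\notin\overline{\{j_l(\eta_i)\}}\qquad\text{for } i>1 .
\end{equation}

Set $n=l+e$. The inverse image of $S$ in $X_n$ is locally defined by
$c(n+1)+r$ equations in $\A^{(d+c)(n+1)}$. Let $\tau$ be the generic
point of one of its irreducible components through $j_n(\eta)$. Then
\begin{equation}\label{krull}
\dim\overline{\{\tau\}}\geqslant d(n+1)-r .
\end{equation}
Since $\tau$ specializes to $j_n(\eta)$, its jacobian order $e'$ is at
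most $e$. By Lemma \ref{hensel}(i), applied to the truncation of $\tau$
at level $l+e'$, the image $\tau_l\in X_l$ of $\tau$ lifts to an arc of
jacobian order $e'$. This arc lies in $C$, because $l\geqslant m$. So
there is an index $i$ such that $j_l(\eta_i)$ specializes to $\tau_l$,
which in turn specializes to $j_l(\eta)$. By \eqref{separate} we have
$i=1$, and therefore $\tau_l=j_l(\eta)$. Lemma \ref{hensel}(iii) now
gives
\[
\dim\overline{\{\tau\}}\leqslant\dim\overline{\{j_l(\eta)\}}+de+e .
\]
Together with \eqref{krull} this yields
$(l+1)d-\dim\overline{\{j_l(\eta)\}}\leqslant r+e$. By Theorem
\ref{stable} we get $\widehat a(\ord_\eta)\leqslant r+e$, and we conclude
by \eqref{mather}.
\end{proof}

\section{Limits of valuations of bounded log discrepancy}\label{s-limit}

We first give a criterion for a valuation to be Abhyankar. We use the
notation of Section \ref{s-val}.

\begin{proposition}\label{criterion}
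Let $\lambda\colon F\to F^p$ be an $F^p$-linear map. Suppose that the set
\[
\Delta:=\{\,v(\lambda(g))-v(g)\ \mid\ g\in F,\ \lambda(g)\neq0\,\}
\subset\Gamma_v
\]
has a least element. Then $v$ is an Abhyankar valuation.
\end{proposition}

\begin{proof}
Suppose that the minimum is attained at $g_0$. Replacing $\lambda$ by
$g\mapsto\lambda(g_0g)/\lambda(g_0)$, we may assume that
\begin{equation}\label{split}
\lambda(1)=1\qquad\text{and}\qquad v(\lambda(g))\geqslant v(g)
\ \text{ for all } g\in F .
\end{equation}

Let $y_1,\dots,y_s$ be orthogonal over $F^p$, with $s<p^d$, and let $V$
be their span over $F^p$. The $s$ linear equations $\lambda(xy_i)=0$ have
a solution $x\neq0$ in $F$. Put $y=x^{-1}$. For $u\in V$ we have
$\lambda(x(y+u))=1$. By \eqref{split} this implies that
$v(x)+v(y+u)\leqslant0$, that is,
\[
v(y+u)\leqslant v(y).
\]
It follows that $v(y+u)=\min\{v(y),v(u)\}$. Indeed, this is automatic if
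$v(u)\neq v(y)$, and otherwise it is the inequality just proved. Hence
$y_1,\dots,y_s,y$ are orthogonal over $F^p$. By induction $F$ has an
orthogonal basis, and Lemma \ref{orth} applies.
\end{proof}

\begin{proposition}\label{sequence}
Let $X$, $X'$, $r$ and $b$ be as in Theorem \ref{charts}, and put
$F=k(X')$. Let $(v_i)_{i\in\N}$ be a sequence of divisorial valuations on
$X'$ satisfying \eqref{bounds}. There is a smooth finitely generated
$k$-algebra $B$, with $R'\subset B\subset F$, such that
$B\subset\mathcal O_{v_i}$ for infinitely many $i$.
\end{proposition}

\begin{proof}
Fix a non-principal ultrafilter $\mathcal U$ on $\N$. The ultrapower
$\Z^*:=\Z^\N/\mathcal U$ is a totally ordered group, and the constant
sequences form a convex subgroup $\Z\subset\Z^*$. For $g\in F^\times$ let
$v(g)\in\Z^*$ be the class of $(v_i(g))_i$. This defines a valuation $v$
of $F$, trivial on $k$, with $R'\subset\mathcal O_v$.

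The map $\lambda(g):=\phi(g)^p$ is $F^p$-linear. Let $\Delta\subset\Z^*$
be the set attached to $\lambda$ and $v$ in Proposition \ref{criterion}.
By Lemma \ref{cartier} and \eqref{bounds} we have
\[
v_i(\lambda(g))-v_i(g)\geqslant-(p-1)r
\]
for all $i$ and all $g$ with $\lambda(g)\neq0$. Thus $\Delta$ is bounded
below by the integer $-(p-1)r$.

Choose finitely many $u_j\in R$ such that the $\phi(u_j)$ generate
$\fa_X$. For each $i$ there is $j$ such that
$v_i(\phi(u_j))\leqslant b$. One index $j$ works for a set of $i$
belonging to $\mathcal U$. For this index $\lambda(u_j)\neq0$ in $F$ and,
since $v(u_j)\geqslant0$,
\[
v(\lambda(u_j))-v(u_j)\leqslant pb .
\]
So $\Delta$ meets the interval $[-(p-1)r,\,pb]$ of $\Z^*$. This interval
is finite, because $\Z$ is convex in $\Z^*$. Hence $\Delta$ has a least
element, and $v$ is an Abhyankar valuation by Proposition
\ref{criterion}.

Theorem \ref{KK} provides a smooth algebra $B$ with
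$R'\subset B\subset\mathcal O_v$. Since $B$ is finitely generated, the
set of $i$ such that $B\subset\mathcal O_{v_i}$ belongs to $\mathcal U$.
In particular it is infinite.
\end{proof}

\section{Proofs of the finiteness results}\label{s-proof}

\begin{proof}[Proof of Theorem \ref{charts}]
Let $\mathcal V$ be the set of divisorial valuations on $X'$ satisfying
\eqref{bounds}. For a smooth finitely generated $k$-algebra $B$ with
$R'\subset B\subset k(X')$, put
$\mathcal V_B:=\{w\in\mathcal V\mid B\not\subset\mathcal O_w\}$. If the
theorem fails, every finite intersection of sets $\mathcal V_B$ is
non-empty. Then all of them belong to some ultrafilter $\mathcal U$ on
$\mathcal V$. The construction in the proof of Proposition
\ref{sequence} applies unchanged to this ultrafilter, with
$\Z^*=\Z^{\mathcal V}/\mathcal U$. It produces an algebra $B$ such that
the complement of $\mathcal V_B$ belongs to $\mathcal U$, which is a
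contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A finite open cover of $X$ induces a finite open cover of $X_\infty$, so
we may assume that $X$ is as in Notation \ref{local}. If $C$ is a finite
union of cylinders, the generic point of a component of $C$ is the
generic point of a component of one of them. Thus we may also assume that
$C=j_m^{-1}(S)$, where $S$ is the zero set of $r$ regular functions on an
open subset of $X_m$.

Suppose that there are infinitely many distinct generic points $\eta_i$
of good components of $C$ with $\ord_{\eta_i}(\fa_X)\leqslant b$. By
Corollary \ref{bounded} we may assume that they all have positive
jacobian order. By Proposition \ref{discrepancy} they are fat, and the
valuations $v_i:=\ord_{\eta_i}$ are divisorial and satisfy
\eqref{bounds}. Passing to a subsequence, we may assume that all the
$\eta_i$ dominate the same component $X'=\Spec R'$. By Theorem
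\ref{charts} we may assume in addition that there is a smooth algebra $B$
such that $R'\subset B\subset\mathcal O_{v_i}$ for all $i$.

Let $\pi\colon Y=\Spec B\to X$ be the induced morphism. If $\kappa_i$ is
the residue field of $\eta_i$, the embedding $k(X')\to\kappa_i((t))$
defined by $\eta_i$ maps $B$ into $\kappa_i[[t]]$. Hence $\eta_i$ is the
image of a point of the cylinder $\pi_\infty^{-1}(C)\subset Y_\infty$. By
Remark \ref{smooth} this cylinder has finitely many irreducible
components. Let $\zeta_1,\dots,\zeta_s$ be their generic points. Each
$\eta_i$ is a specialization of some $\pi_\infty(\zeta_j)\in C$, and so
it is equal to $\pi_\infty(\zeta_j)$ by maximality. This is impossible,
since the $\eta_i$ are distinct.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-pure}]
We have $\fa_X=\mathcal O_X$, so Theorem \ref{main} with $b=0$ covers all
good components.
\end{proof}

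\begin{proof}[Proof of Corollary \ref{cor-lc}]
We make the same reductions as in the proof of Theorem \ref{main}. By
Proposition \ref{discrepancy}, the generic point $\eta$ of a good
component with positive jacobian order satisfies
$\ord_\eta(\fa_X)\leqslant r/\epsilon$. There are finitely many such
points by Theorem \ref{main}. There are finitely many of jacobian order
zero by Corollary \ref{bounded}.
\end{proof}

\section{Examples}\label{s-ex}

\begin{example}
Let $g\in k[z_1,\dots,z_{d-1}]$ be any polynomial and let
$X\subset\A^{d+1}$ be defined by $f=xy-g$. At a singular point we have
$x=y=0$. The monomial $(xy)^{p-1}$ appears with coefficient one in the
expansion of $f^{p-1}$ at such a point, so $X$ is $F$-pure. Thus every
cylinder in $X_\infty$ has finitely many good components, however
singular the hypersurface $g=0$ may be.
\end{example}

\begin{example}
Let $f=x_1\cdots x_{d+1}+g$, where $g$ has order at least $d+2$ at the
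origin. The initial form of $f^{p-1}$ is $(x_1\cdots x_{d+1})^{p-1}$, so
Corollary \ref{cor-pure} applies to a neighborhood of the origin in
$f=0$. The exceptional divisors of the blowing up of the origin have log
discrepancy zero. In particular these singularities are not $F$-rational.
\end{example}

\begin{example}\label{ex-cone}
Let $X$ be the cone over a smooth hypersurface of degree $d+1$ in
$\mathbf P^d$, with $d\geqslant2$, and let $E$ be the exceptional divisor
of the blowing up of the vertex. The valuations $q\ord_E$ have log
discrepancy zero and jacobian order $qd$. Hence a bound on log
discrepancies does not bound the jacobian order, even if $X$ is $F$-pure,
and Proposition \ref{discrepancy} does not suffice to reduce Corollary
\ref{cor-pure} to Corollary \ref{bounded}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BK} M. Brion and S. Kumar. \emph{Frobenius splitting methods in
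geometry and representation theory}. Progr. Math. 231 (Birkh\"auser,
2005).

\bibitem{Canton} E. Canton. Berkovich log discrepancies in positive
characteristic. \emph{Pure Appl. Math. Q.} \textbf{16} (2020).

\bibitem{CdFD} C. Chiu, T. de Fernex and R. Docampo. On arc fibers of
morphisms of schemes. arXiv:2206.08060.

\bibitem{CP} V. Cossart and O. Piltant. Resolution of singularities of
arithmetical threefolds. \emph{J. Algebra} \textbf{529} (2019), 268--535.

\bibitem{DS} R. Datta and K. E. Smith. Frobenius and valuation rings.
\emph{Algebra Number Theory} \textbf{10} (2016), 1057--1090; correction,
\textbf{11} (2017), 1003--1007.

\bibitem{dFD} T. de Fernex and R. Docampo. Differentials on the arc
space. \emph{Duke Math. J.} \textbf{169} (2020), 353--396.

\bibitem{DL} J. Denef and F. Loeser. Germs of arcs on singular algebraic
varieties and motivic integration. \emph{Invent. Math.} \textbf{135}
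(1999), 201--232.

\bibitem{Fedder} R. Fedder. $F$-purity and rational singularity.
\emph{Trans. Amer. Math. Soc.} \textbf{278} (1983), 461--480.

\bibitem{HW} N. Hara and K.-i. Watanabe. $F$-regular and $F$-pure rings
vs.\ log terminal and log canonical singularities. \emph{J. Algebraic
Geom.} \textbf{11} (2002), 363--392.

\bibitem{IK} S. Ishii and J. Koll\'ar. The Nash problem on arc families
of singularities. \emph{Duke Math. J.} \textbf{120} (2003), 601--620.

\bibitem{KK} H. Knaf and F.-V. Kuhlmann. Abhyankar places admit local
uniformization in any characteristic. \emph{Ann. Sci. \'Ecole Norm. Sup.}
(4) \textbf{38} (2005), 833--846.

\bibitem{MR} H. Mourtada and A. J. Reguera. Mather discrepancy as an
embedding dimension in the space of arcs. \emph{Publ. Res. Inst. Math.
Sci.} \textbf{54} (2018), 105--139.

\bibitem{Mustata} M. Musta\c{t}\u{a}. Jet schemes of locally complete
intersection canonical singularities. \emph{Invent. Math.} \textbf{145}
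(2001), 397--424.

\bibitem{Nash} J. F. Nash. Arc structure of singularities. \emph{Duke
Math. J.} \textbf{81} (1995), 31--38.

\bibitem{PS} A. Perry and S. Schreieder. Resolution of singularities in
large characteristic. In \emph{Report on the first Jane Street Math+AI
Workshop}, arXiv:2612.50916.

\bibitem{Reguera} A. J. Reguera. A curve selection lemma in spaces of
arcs and the image of the Nash map. \emph{Compos. Math.} \textbf{142}
(2006), 119--130; corrigendum, \textbf{157} (2021), 641--648.

\end{thebibliography}

\end{document}
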